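\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\begin{center}
{\Large\bf The degree of Poisson behaviour of integrable\\[2pt] quantum maps in genus zero}\\
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\begin{abstract}
We consider integrable quantum maps on $\C P^1$ with eigenphases $\alpha_1P_1(j)+\dots+\alpha_nP_n(j)$, $1\le j\le N$, where the $P_\nu$ are integer polynomials and the $\alpha_\nu$ are real parameters. The Berry--Tabor conjecture predicts that all their correlation functions are Poisson for almost all $\alpha$. We prove this for the $k$-level correlation function, in mean square and almost everywhere along the full sequence of Planck constants, whenever $20k\le n(n+1)$ or some $P_\nu$ has degree $d\ge 20k^2$. For mean square convergence the first range is sharp up to a constant factor. This answers, for these maps, Sinai's question of how the degree of Poisson behaviour depends on the number of parameters. The second range applies to the Rudnick--Sarnak sequences $\alpha j^d$, where the previous range was $d>(2k)^{4k}$.
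\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the higher correlations between eigenvalues of completely integrable quantum maps on the sphere $\C P^1$. The maps are unitary $N\times N$ matrices which are functions of the action operator, and they come in families with finitely many real parameters. We ask up to what order the correlation functions of a typical member agree with those of a Poisson process as $N\to\infty$. For polynomial phases we show that $n$ parameters always give an order of size at least $n^2$, and that in mean square they need not give more. We also show that a single parameter gives an order of size at least $\sqrt d$ when the phase has degree $d$.

We begin with the background. The $N$ eigenvalues $e^{2\pi i\theta_j}$ of a quantum map have mean spacing $1/N$, and the $k$-level correlation function $\rho_k^{(N)}$ counts clusters of $k$ eigenvalues on that scale. Two expectations guide the subject.

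\medskip
$\bullet$ For a typical integrable system, every $\rho_k^{(N)}$ tends to the correlation function of a Poisson process, and so the spacings between neighbouring levels are exponentially distributed. This is the conjecture of Berry and Tabor [B.T]. For the phases $\theta_j=\alpha j^d$ it was formulated by Rudnick and Sarnak [R.S]; see also [R.S.Z].

$\bullet$ In a family with $n$ parameters, the {\it degree} of Poisson behaviour, that is, the largest $k$ up to which the correlations of a typical member are Poisson, may depend on $n$. This suggestion of Sinai is recorded in the introduction to [Z].
\medskip

Most of what has been proved concerns $k=2$. Zelditch [Z] showed that the pair correlation function of two-parameter families of quantized Hamilton flows on $\C P^1$ is Poisson in mean square, and almost everywhere along a subsequence of Planck constants; see also [Z.Add]. He left the higher correlations open. Rudnick and Sarnak [R.S] treated $\alpha j^d$ for almost all $\alpha$. Further results on pair correlation are in [H.2], [M.Y], [K.M.W].

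Much less is known for $k\ge3$ and phases of polynomial growth. For quadratic phases with random coefficients, Pellegrinotti [P] found that the first four moments of the number of levels in a short interval are Poisson, and Sinai [S] that high moments are not. Technau and Walker [T.W] studied the triple correlation of $\alpha j^2$ on scales longer than the mean spacing. VanderKam [V] treated flat tori of dimension at least $2k$, and Technau and Yesha [T.Y] the phases $j^\alpha$ with a large random exponent. The closest result to ours is that of Lutsko, Rome and Technau [L.R.T]: for almost all $\alpha$, the $k$-level correlation of $\alpha j^d$ is Poisson provided that $d>(2k)^{4k}$. For the family of all polynomials of degree $n$, the independence of $n+1$ values of a random polynomial gives the range $2k\le n+1$. We know of no earlier range which grows faster than linearly in $n$.

We now describe the models. Fix $P_1,\dots,P_n\in\Z[x]$ such that $1,P_1,\dots,P_n$ are linearly independent, and let $d$ be the largest of their degrees. Fix also an arbitrary real sequence $c_1,c_2,\dots$. The quantum map $U_{\alpha,N}$ (\S1.1) has eigenphases
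\begin{equation}\label{phases}
\theta_j=\alpha_1P_1(j)+\dots+\alpha_nP_n(j)+c_j\pmod 1,\qquad 1\le j\le N,
\end{equation}
where $\alpha\in[0,1]^n$. For $k\ge2$ and $f\in C_c(\R^{k-1})$ put
$$
\rho^{(N)}_{k,\alpha}(f)=\frac1N\sum_{\bj}{}^{*}\sum_{m\in\Z^{k-1}}
f\Big(\big(N(\theta_{j_i}-\theta_{j_k}+m_i)\big)_{1\le i<k}\Big).
$$
The star means that $\bj=(j_1,\dots,j_k)$ runs over tuples of distinct integers in $[1,N]$. The Poisson value is $\int f$. We say that the $k$-level correlation is

\smallskip\noindent(i) {\it Poisson in mean square} if $\int_{[0,1]^n}|\rho^{(N)}_{k,\alpha}(f)-\int f|^2d\alpha\to0$ for all $f\in C_c^\infty(\R^{k-1})$;

\noindent(ii) {\it Poisson almost everywhere} if, for almost all $\alpha$, $\rho^{(N)}_{k,\alpha}(f)\to\int f$ for all $f\in C_c(\R^{k-1})$ as $N\to\infty$ through all the integers.
\smallskip

Our first result needs only one parameter.
\medskip

\noindent{\bf Theorem A}~~~{\it If $d\ge20k^2$, then the $k$-level correlation is Poisson in mean square and almost everywhere. The mean square error is $O(N^{-\delta})$ for some $\delta>0$, uniformly in the sequence $(c_j)$.}
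\medskip

In particular the conclusion holds for $\alpha j^d+\beta_{d-1}j^{d-1}+\dots+\beta_1j$, for every choice of the real numbers $\beta_i$ and almost all $\alpha$. For the triple correlation the proof works as soon as $d\ge36$ (\S4.4), whereas [L.R.T] requires $d>6^{12}$.

Our main result concerns the number of parameters. It makes no assumption on the degrees.
\medskip

\noindent{\bf Theorem B (a)}~~~{\it If $20k\le n(n+1)$, then the conclusions of Theorem A hold.}
\medskip

\noindent{\bf Theorem B (b)}~~~{\it Let $c_j=0$. If $2k-2\ge\sum_\nu(\deg P_\nu+1)$, then the $k$-level correlation is not Poisson in mean square. Consequently, for the family $\alpha_1j+\alpha_2j^2+\dots+\alpha_nj^n$, the largest $k_*$ such that the correlations of all orders $k\le k_*$ are Poisson in mean square satisfies
$$\Big\lfloor\frac{n(n+1)}{20}\Big\rfloor\le k_*\le\frac{(n+1)(n+2)}4 .$$}

Thus in mean square the degree does depend on the number of parameters, and it grows quadratically. Part (b) is an elementary obstruction of the kind found in [S] and [R.S]; the new content is in part (a).

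Let $\Pi^{(N)}_\alpha(s)$ be the proportion of the $N$ spacings between consecutive eigenphases on $\R/\Z$ which are at most $s/N$.
\medskip

\noindent{\bf Corollary}~~~{\it Suppose that $k\geq 2$, and that $d\ge20k^2$ or $n(n+1)\ge20k$. Then for almost all $\alpha$ and all $s>0$,
$$\limsup_{N\to\infty}\big|\Pi^{(N)}_\alpha(s)-(1-e^{-s})\big|\le\min\Big(\frac{s^{k-1}}{(k-1)!},\ 2e^{-(k-1)/4}\Big).$$}

So the level spacing law is exponential up to an error $O(e^{-c\sqrt d})$, and also up to an error $O(e^{-cn^2})$, with an absolute constant $c>0$.

Theorems A and B (a) rest on a counting theorem. Put
$$\gamma(x)=(1,P_1(x),\dots,P_n(x))\in\Z^{n+1}.$$
A {\it relation} among $j_1,\dots,j_K$ is a vector $\ell\in\Z^K\setminus\{0\}$ with $\sum_i\ell_i\gamma(j_i)=0$. Let $Z_K(N,L)$ be the number of pairs $(\bj,\ell)$ in which $\bj$ is a $K$-tuple of distinct integers in $[1,N]$ and $\ell$ is a relation among them of Euclidean length at most $L$.
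\medskip

\noindent{\bf Theorem C}~~~{\it If $5K^2\le d$ or $10K\le n(n+1)$, then $Z_K(N,N^{1+\delta})\ll N^{K-\delta}$ for all sufficiently small $\delta>0$.}
\medskip

In [L.R.T] one fixes $\ell$ and counts the points $\bj$ on a diagonal hypersurface. We proceed the other way round. We fix all but one of the $j_i$ and let $\ell$ vary. A multiple of $\gamma$ at the remaining point then lies in a generalized arithmetic progression of bounded rank, and we prove in \S2 and \S3 that such a progression captures few points. In \S4 we pass to tuples with many independent relations.

Several of the tools are borrowed. The $p$-adic Vandermonde argument of \S2 descends from Linnik's treatment of Vinogradov's mean value theorem [L], and the Wronskian enters as it does in [W]. In \S3 we use the determinant method of Bombieri and Pila [B.P] in the $p$-adic form of Heath-Brown [H.1], with a filtration by order of vanishing of the kind used in [C.Z] and [E.F]. Exposing the points one at a time in \S4 is analogous to an argument for random Reed--Solomon codes [G.Z]. The deductions in \S5 are standard [R.S], [K.R], [T.Y].

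Three things are not proved here. We do not obtain the exact exponential law for any fixed family; by Theorem B (b), mean square estimates for the correlation functions cannot give it. For one parameter there remains a gap between the sufficient condition $d\ge20k^2$ and the condition $d\ge2k-2$ which is necessary in mean square. Finally, our maps quantize Hamilton flows at long times (\S1.1), and we say nothing about the fixed times considered in [Z].

\section{Quantum maps and correlation functions}

\subsection{The maps $U_{\alpha,N}$}

The quantization of $\C P^1$ with Planck constant $1/N$ is a Hilbert space of dimension $N$. It carries an action operator $\hat I$, which generates the rotations about an axis; see [Z] for the construction. We normalize $\hat I$ to have the simple eigenvalues $j/N$, $1\le j\le N$. With $\hat J=N\hat I$ and $c(j)=c_j$, the map with eigenphases (\ref{phases}) is
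$$U_{\alpha,N}=\exp 2\pi i\big(\alpha_1P_1(\hat J)+\dots+\alpha_nP_n(\hat J)+c(\hat J)\big).$$

In [Z] the flow of a Hamiltonian $\phi(I)$ at time $t$ is quantized as $\exp(itN\phi(\hat I))$. Take $\phi=\alpha_1I+\dots+\alpha_nI^n+\psi(I)$, with any function $\psi$. The eigenphases then have the form (\ref{phases}), with $P_\nu=x^\nu$, with parameters $t\alpha_\nu N^{1-\nu}/2\pi$, and with $c_j$ depending on $N$. If $|t|\ge2\pi N^{n-1}$, each of these parameters covers at least a full period as $\alpha_\nu$ runs over $[0,1]$. Since our mean square bounds are uniform in $(c_j)$, the bound of Theorem B (a) holds for these flows at all such times. Likewise the bound of Theorem A holds for $\phi=\alpha I^d+\psi(I)$ when $|t|\ge2\pi N^{d-1}$.

\subsection{Fourier expansion}

Write $e(x)=e^{2\pi ix}$. For $f\in C_c^\infty(\R^{k-1})$, Poisson summation gives
\begin{equation}\label{fourier}
\rho^{(N)}_{k,\alpha}(f)=\frac1{N^k}\sum_{\bj}{}^{*}\sum_{\substack{\ell\in\Z^k\\ \ell_1+\dots+\ell_k=0}}
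\hat f\Big(\frac{\ell_1}N,\dots,\frac{\ell_{k-1}}N\Big)\,e\Big(\sum_i\ell_i\theta_{j_i}\Big).
\end{equation}
The terms with $\ell=0$ contribute $\int f+O(1/N)$. Any other term has mean zero in $\alpha$ unless $\ell$ is a relation among $j_1,\dots,j_k$.

\subsection{Progressions and lattices}

\begin{defn}
A {\em progression} $S$ of rank $r\ge1$ consists of vectors $b_1,\dots,b_r\in\Z^{n+1}$ and real numbers $V_0,V_1,\dots,V_r\ge1$. Its {\em volume} is $\V=V_0V_1\cdots V_r$. We write $A(S)$ for the set of integers $x\in[1,N]$ such that
\begin{equation}\label{capture}
\ell\,\gamma(x)=v_1b_1+\dots+v_rb_r
\end{equation}
for some integers $\ell,v_i$ with $0<|\ell|\le V_0$ and $|v_i|\le V_i$.
\end{defn}

We always assume that $\V\le N^C$ for a fixed $C$, and that $N$ is large. Implied constants may depend on $C$, the $P_\nu$, $r$, $K$, $f$, and the small parameters $\eps,\eta,\delta$. They never depend on the $b_i$ or the $V_i$. The value of $\eps>0$ may change from line to line.

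Let $\det\Lambda$ denote the covolume of a lattice in its real span, with $\det\{0\}=1$. A lattice $\Lambda\subset\Z^K$ is {\it primitive} if it contains every integer point of its span. We use the following standard facts [C].

\smallskip\noindent(L1) If $\Lambda$ has successive minima $\lambda_1,\dots,\lambda_g$, then $\lambda_1\cdots\lambda_g\asymp\det\Lambda$, and $\Lambda$ has a basis $e_i$ with $|\sum w_ie_i|\gg\max_i|w_i|\lambda_i$. In particular, if $\lambda_g\le L$, then $\Lambda$ has $O(L^g/\det\Lambda)$ points of length at most $L$.

\smallskip\noindent(L2) If $\Lambda\subset\Z^K$ is primitive, the orthogonal projection of $\Z^K$ to $\Lambda^\perp$ is a lattice of covolume $1/\det\Lambda$.

\smallskip\noindent(L3) Suppose that the coordinate $\ell_i$ does not vanish identically on $\Lambda\subset\Z^K$, and let $\Lambda'=\Lambda\cap\{\ell_i=0\}$. If $\ell^*$ generates $\Lambda/\Lambda'$, then
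$$\det\Lambda/\det\Lambda'={\rm dist}(\ell^*,\R\Lambda')\ge|\ell^*_i|\ge1 .$$

\section{Progressions and families with many parameters}

\subsection{The bound in terms of $n$}

\begin{prop}\label{many}
Let $D=n(n+1)/2$. Then $\#A(S)\ll N^\eps\V^{1/D}$.
\end{prop}

The idea is to build many distinct elements of a slightly larger progression from a bounded number of well chosen points of $A(S)$. The difficulty is that we know nothing about the multipliers $\ell$ in (\ref{capture}). In a $p$-adic argument they are units and do no harm.

\subsection{Proof of Proposition \ref{many}}

For each $x\in A(S)$ fix a solution of (\ref{capture}), and call its multiplier $\ell(x)$. Put $\gamma^{[s]}=\gamma^{(s)}/s!$, a vector of integer polynomials. The Wronskian
$$w(x)=\det\big(\gamma^{[0]}(x),\dots,\gamma^{[n]}(x)\big)\in\Z[x]$$
is not zero, because $1,P_1,\dots,P_n$ are linearly independent. Remove its $O(1)$ roots from $A(S)$ and call the remaining set $A$. We may assume that $A$ is not empty.

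\medskip\noindent{\bf (a) Choice of a prime.} Fix a small $\eta>0$. For $x\in A$ the non-zero integer $\ell(x)w(x)$ has size $N^{O(1)}$, so it has $O(1)$ prime factors in $[N^\eta,2N^\eta]$. Hence some prime $p$ in this interval divides $\ell(x)w(x)$ for at most half of the $x\in A$. Among the other $x$, keep those in the most populous class modulo $p$. This gives a set $A'$ with $\#A'\ge\#A/2p$.

\medskip\noindent{\bf (b) A path with many branchings.} Start from the class modulo $p$ containing $A'$. Having chosen a class modulo $p^i$, pass to the subclass modulo $p^{i+1}$ which contains the most points of $A'$. After $O(1)$ steps the modulus exceeds $N$, and one point $x_0\in A'$ is left. Call the level $i\ge1$ {\it branching} if the class of $x_0$ modulo $p^i$ has at least $n+1$ subclasses modulo $p^{i+1}$ which meet $A'$. The number of points drops by a factor at most $p$ at a branching level, and at most $n$ at any other level. So if there are $m=O(1)$ branching levels, then
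\begin{equation}\label{branch}
\#A\ll p^{m+1}.
\end{equation}

\noindent{\bf (c) The contribution of one level.} Since $p\nmid w(x_0)$, the vectors $\gamma^{[s]}(x_0)$, $0\le s\le n$, form a basis of $\Z_p^{n+1}$. Define
$$M_i=\bigoplus_{s=0}^n p^{is}\,\Z_p\,\gamma^{[s]}(x_0).$$
Then $p^nM_i\subset M_{i+1}\subset M_i$ and $[M_i:M_{i+1}]=p^D$. If $i\ge1$ and $z\in\Z$, Taylor's formula gives
$$\gamma(x_0+p^iz)\equiv\sum_{s=0}^nz^s\,p^{is}\gamma^{[s]}(x_0)\pmod{pM_i},$$
because the remainder lies in $p^{i(n+1)}\Z_p^{n+1}\subset pM_i$.

At a branching level $i$, choose $n+1$ points $x=x_0+p^iz$ of $A'$ whose values of $z$ are distinct modulo $p$. Their Vandermonde determinant is a $p$-adic unit, and so are their multipliers. The $n+1$ vectors $\ell(x)\gamma(x)$ therefore form a $\Z_p$-basis of $M_i$. Their combinations with integer coefficients in $[0,p^n)$ represent every class of $M_i/p^nM_i$. Among these combinations we can thus select a system $T_i$ of $p^D$ representatives of $M_i/M_{i+1}$.

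\medskip\noindent{\bf (d) Conclusion.} Consider the $p^{mD}$ sums $\sum_i y_i$, where $i$ runs over the branching levels and $y_i\in T_i$. They are distinct. Indeed, if two choices first differ at level $i$, their sums differ modulo $M_{i+1}$. By (\ref{capture}), each sum has the form $w_1b_1+\dots+w_rb_r$ with integers $|w_q|\ll p^nV_q$. Hence $p^{mD}\ll p^{nr}\V$. With (\ref{branch}) this gives $\#A\ll p^{1+nr/D}\V^{1/D}$. Now take $\eta$ small in terms of $\eps$.\qed

\section{Progressions and polynomials of high degree}

\subsection{The bound in terms of $d$}

\begin{prop}\label{high}
If $S$ has rank $r$, then $\#A(S)\ll N^\eps\V^{r/d}$.
\end{prop}

Let $P$ be one of the $P_\nu$ of degree $d$, and let $\beta_1,\dots,\beta_r$ be the corresponding coordinates of $b_1,\dots,b_r$. For each $x\in A(S)$ fix a solution of (\ref{capture}) and put $Q_x=(x,v_1/\ell,\dots,v_r/\ell)$. These points have distinct first coordinates. They lie on the hypersurface
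$$X=\{(x,u)\in\C^{r+1}:\ P(x)=\beta_1u_1+\dots+\beta_ru_r\},$$
which has dimension $r$ and degree at most $d$. The proposition follows by applying the next lemma to the components of $X$.

\begin{lem}\label{variety}
Let $Y\subset X$ be an irreducible variety of dimension $s$ and degree at most $E$. Then $Y$ contains $O_E(N^\eps\V^{s/d})$ of the points $Q_x$.
\end{lem}

\subsection{Proof of Lemma \ref{variety}}

We use induction on $s$. The case $s=0$ is trivial. Let $s\ge1$, and let $\cal Q$ be the set of points $Q_x$ on $Y$, which we may assume is not empty. Then the function $x$ is a non-zero element of the integral domain $\C[Y]$. We shall compute one determinant in two bases. One basis shows that it is small, and the other that it is divisible by a high power of a prime.

\medskip\noindent{\bf (a) A space of functions.} Give $x$ weight $1$ and each $u_q$ weight $d$. Let $W_T\subset\C[Y]$ be the span of the monomials of weight at most $T$, and put
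$$h(T)=\dim W_T,\qquad H(T)=h(0)+h(1)+\dots+h(T-1).$$
The function $h$ is non-decreasing and $1\le h(T)\le(T+1)^{r+1}$. Fix a small $\eta>0$ and let $B=(d+1)/\eta$. If $H(T)<Bh(T)$, then
$$H(T+d)\ge H(T)+h(T)>(1+1/B)H(T).$$
Since $H$ grows at most polynomially, this cannot hold for all of $T=2d-1,3d-1,\dots$ up to a bound depending only on $r,d,\eta$. We may therefore fix $T=md+d-1=O(1)$ such that, writing $h=h(T)$ and $H=H(T)$,
\begin{equation}\label{slope}
\eta H\ge(d+1)h.
\end{equation}

\noindent{\bf (b) A basis of small height.} On $Y$, the equation of $X$ expresses $x^d$ through monomials of weight at most $d$ and of lower degree in $x$. So $W_T$ has a basis $F_1,\dots,F_h$ consisting of monomials
$$x^au_1^{i_1}\cdots u_r^{i_r},\qquad a<d,\qquad i_0:=m-i_1-\dots-i_r\ge0 .$$
For $0\le q\le r$ let $E_q$ be the sum of the exponents $i_q$ over this basis. Let $1\le c\le m$. The basis monomials with $i_q\ge c$ lie in $u_q^cW_{T-cd}$ if $q\ge1$, and in $W_{T-cd}$ if $q=0$. There are thus at most $h(T-cd)$ of them. Since $h(\cdot)$ is non-decreasing,
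$$E_q\le\sum_{c=1}^mh(T-cd)\le H/d .$$

For an $h$-tuple ${\bf Q}$ of points of $\cal Q$, let $F({\bf Q})$ be the determinant of the values of $F_1,\dots,F_h$ at these points. Multiply the column of each point by the $m$th power of its multiplier $\ell$. The entries become the integers $x^a\ell^{i_0}v_1^{i_1}\cdots v_r^{i_r}$. Hence $F({\bf Q})\prod\ell^m$ is an integer, and
\begin{equation}\label{small}
\Big|F({\bf Q})\prod\ell^m\Big|\le h!\,N^{dh}\,V_0^{E_0}\cdots V_r^{E_r}\le h!\,N^{dh}\,\V^{H/d}.
\end{equation}

\noindent{\bf (c) A basis adapted to $x$.} The spaces $x^aW_{T-a}$, $0\le a\le T$, form a decreasing filtration of $W_T$. Multiplication by $x$ is injective, so they have dimensions $h(T-a)$. Choose a basis of $W_T$ adapted to this filtration, of the form $x^{a_i}G_i$ with $G_i$ a monomial of weight at most $T-a_i$. Then
$$a_1+\dots+a_h=\sum_{a=1}^Th(T-a)=H.$$
For any $\xi$, the functions $(x-\xi)^{a_i}G_i$ also belong to $W_T$. Let $\Delta(\xi)$ be the determinant of their coordinates in the basis $F_1,\dots,F_h$. It is a polynomial in $\xi$ of degree at most $H$, and $\Delta(0)\ne0$. If $G^\xi({\bf Q})$ is the determinant of their values at ${\bf Q}$, then
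\begin{equation}\label{change}
G^\xi({\bf Q})=\Delta(\xi)F({\bf Q})\qquad\mbox{for all }{\bf Q}.
\end{equation}

\noindent{\bf (d) Cutting down $Y$.} Suppose that $F({\bf Q})=0$ for all $h$-tuples from some subset ${\cal Q}'\subset\cal Q$. Then a non-zero element of $W_T$ vanishes on ${\cal Q}'$. By B\'ezout's theorem, its zero set in $Y$ is a union of at most $ET$ irreducible varieties of dimension $s-1$ and degree at most $ET$. By induction,
\begin{equation}\label{cut}
\#{\cal Q}'\ll_E N^\eps\V^{(s-1)/d}.
\end{equation}
If this applies to ${\cal Q}'=\cal Q$, we are done. Otherwise fix ${\bf Q}^*$ with $F({\bf Q}^*)\ne0$.

\medskip\noindent{\bf (e) Choice of a prime.} By (\ref{change}), $\Delta(\xi)=G^\xi({\bf Q}^*)/F({\bf Q}^*)$. For an integer $\xi\in[1,N]$ this is a rational number whose numerator and denominator are $N^{O(1)}$. Discard the $O(1)$ points $Q_x$ with $\Delta(x)=0$. Call a remaining point $Q_x$ {\it good} for a prime $p$ if $p$ divides neither its multiplier nor the numerator of $\Delta(x)$. Put $p_0=N^\eta\V^{1/d}$. Each point fails to be good for only $O(1)$ primes in $[p_0,2p_0]$. So we can fix a prime $p$ in this interval for which at least half of the remaining points are good.

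Let ${\cal Q}'$ be the set of good points $Q_x$ with $x$ in a given class modulo $p$. Suppose that it is not empty, and let $\xi$ be the first coordinate of one of its points. For ${\bf Q}$ taken from ${\cal Q}'$, the entries in the $i$th row of $G^\xi({\bf Q})$ have $p$-adic valuation at least $a_i$. So $G^\xi({\bf Q})$ has valuation at least $H$. Since $\Delta(\xi)$ has valuation at most $0$, (\ref{change}) shows that $p^H$ divides the integer in (\ref{small}). But by (\ref{slope}),
$$p^H\ge N^{(d+1)h}\V^{H/d}>h!\,N^{dh}\,\V^{H/d}.$$
Hence $F({\bf Q})=0$, and (\ref{cut}) applies to ${\cal Q}'$. Summing over the $p$ classes gives $\#{\cal Q}\ll_E N^{\eta+\eps}\V^{s/d}$, which completes the induction.\qed

\section{Counting relations: Proof of Theorem C}

Let $K$ satisfy the hypothesis of Theorem C. We may assume $K\ge2$, and then $d\ge2$. Put $L=N^{1+\delta}$ and $\mu=\min(1/D,K/d)$. Then $K\mu\le1/5$, and Propositions \ref{many} and \ref{high} give
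\begin{equation}\label{sparse}
\#A(S)\ll N^\eps\V^\mu\qquad\mbox{for every progression of rank }r<K.
\end{equation}
Suppose that at most $K-1$ integers are given, and that $1\le V\le N^{O(1)}$. Take their images under $\gamma$ as the $b_i$, and all $V_i$ equal to $V$. By (\ref{sparse}), the number of $x\in[1,N]$ which have a non-zero coefficient in a relation of length at most $V$ with the given integers is
\begin{equation}\label{one}
\ll N^\eps V^{1/5}.
\end{equation}

\subsection{The lattice of short relations}

Let $\bj$ be a $K$-tuple of distinct integers in $[1,N]$. For $I\subset\{1,\dots,K\}$ we regard $\Z^I$ as a sublattice of $\Z^K$. Let $R(I)$ be the set of integer points in the real span of the relations which are supported on $I$ and have length at most $L$. This is a primitive lattice, and all its non-zero elements are relations. It depends only on the entries $j_i$ with $i\in I$, and it increases with $I$.

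Put $\Lambda=R(\{1,\dots,K\})$ and let $g$ be its rank. Only tuples with $g\ge1$ contribute to $Z_K(N,L)$. Also $g\le K-1$, since the coordinates of a relation sum to zero. By (L1), we have $1\le\det\Lambda\ll L^g$, and $\bj$ has
\begin{equation}\label{weight}
O(L^g/\det\Lambda)
\end{equation}
relations of length at most $L$. For $H\ge1$, let $T(g,H)$ be the number of tuples for which $\Lambda$ has rank $g$ and $H\le\det\Lambda<2H$.

We order the entries of $\bj$ by means of sets
$$I_0\subset I_1\subset\dots\subset I_g=\{1,\dots,K\},\qquad I_t=I_{t-1}\cup\{i_t\},$$
defined from the top down. Suppose that $\Lambda\cap\Z^{I_t}$ has rank $t$ and covolume less than $2H$, as it does for $t=g$. By (L1) it contains a non-zero vector of length $O(H^{1/t})$. Let $i_t$ be an index in the support of this vector, and let $I_{t-1}=I_t\setminus\{i_t\}$. By (L3), $\Lambda\cap\Z^{I_{t-1}}$ has rank $t-1$ and covolume less than $2H$, so the construction continues. At the end, $\#I_0=K-g$ and $\Lambda\cap\Z^{I_0}=\{0\}$. The choices can be made to depend only on $\Lambda$.

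\subsection{Lattices of large covolume}

\begin{lem}\label{large}
$T(g,H)\ll N^{K-g+\eps}H^{13/14}$.
\end{lem}

\noindent{\bf Proof}: Write $R_t=R(I_t)$. Then $R_t\subset\Lambda\cap\Z^{I_t}$, so $R_0=\{0\}$, while $R_g=\Lambda$. For $1\le t\le g$ put
$$m_t={\rm rank}\,R_t-{\rm rank}\,R_{t-1}\ge0,\qquad \eta_t=\det R_t/\det R_{t-1}.$$
Thus $\sum m_t=g$ and $\prod\eta_t=\det\Lambda$.

If $m_t=0$, then $R_t=R_{t-1}$ and $\eta_t=1$. Suppose that $m_t\ge1$. Then $R_t$ contains a vector of length at most $L$ outside $R_{t-1}$. By the definition of $R_{t-1}$, the coordinate $i_t$ of this vector is not zero. So $R'=R_t\cap\Z^{I_{t-1}}$ has rank one less than $R_t$, and $\det R'\le\det R_t$ by (L3). The lattice $R'$ contains $R_{t-1}$, and its vectors of length at most $L$ are exactly those of $R_{t-1}$. Its successive minima are therefore those of $R_{t-1}$, followed by $m_t-1$ minima greater than $L$. By (L1),
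\begin{equation}\label{growth}
\eta_t\gg L^{m_t-1}\qquad(m_t\ge1).
\end{equation}
In particular $1\ll\eta_t\ll H$ and $\det R_t\ll H$ for all $t$.

We fix the indices $i_t$, the numbers $m_t$, and a dyadic range for each $\eta_t$. There are $O(N^\eps)$ ways to do this. We then choose the entries indexed by $I_0$, in at most $N^{K-g}$ ways, and after them $j_{i_1},\dots,j_{i_g}$ in turn. There are three kinds of step.

\medskip\noindent{\bf (a) Steps with $m_t=1$.} Here $R'=R_{t-1}$, since both lattices are primitive and of the same rank. By (L3), a generator of $R_t/R_{t-1}$ is at distance $\eta_t$ from the span of $R_{t-1}$. Write this generator as $(v,\ell)$, with $v\in\Z^{I_{t-1}}$ and $\ell$ the coordinate $i_t$. Let $\Gamma$ be the projection of $\Z^{I_{t-1}}$ to the orthogonal complement of $R_{t-1}$, and let $\bar v$ be the projection of $v$. Then
$$0<|\ell|\le\eta_t,\qquad|\bar v|\le\eta_t.$$

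The lattice $\Gamma$ has rank $r<K$, and its covolume is $1/\det R_{t-1}$ by (L2). It is generated by vectors of length at most $1$, so its successive minima $\lambda_q$ are at most $1$. In the basis of $\Gamma$ given by (L1), the coordinates of $\bar v$ are $O(\eta_t/\lambda_q)$.

The map $v\mapsto\sum_iv_i\gamma(j_i)$ vanishes on $R_{t-1}$, so it factors through $\Gamma$. Let $b_1,\dots,b_r$ be the images of the basis vectors. They depend only on the entries already chosen. Since $(v,\ell)$ is a relation, $j_{i_t}$ lies in $A(S)$ for the progression with these $b_q$, with $V_0\asymp\eta_t$ and with $V_q\asymp\eta_t/\lambda_q$. Its volume is
$$\V\ll\eta_t^{\,r+1}\det R_{t-1}\ll\eta_t^{\,K}H.$$
By (\ref{sparse}) there are $O(N^\eps\eta_t^{1/5}H^\mu)$ choices for $j_{i_t}$.

\medskip\noindent{\bf (b) Steps with $m_t\ge2$.} The entry $j_{i_t}$ occurs in a relation of length at most $L$ with the earlier entries. By (\ref{one}) and (\ref{growth}), the number of choices is $\ll N^\eps L^{1/5}\ll N^\eps\eta_t^{1/5}$.

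\medskip
Since $\prod\eta_t<2H$ and $g\mu\le1/5$, the steps of kinds (a) and (b) together contribute a factor $O(N^\eps H^{2/5})$.

\medskip\noindent{\bf (c) Steps with $m_t=0$.} Let $z$ be the number of such steps. From $\sum_{t=1}^g(m_t-1)=0$ we get $z=\sum_{m_t\ge1}(m_t-1)$. Hence $L^z\ll H$ by (\ref{growth}). Write $H=N^\sigma$. As $L=N^{1+\delta}$ and $N$ is large, it follows that $z\le\sigma$.

By the construction in \S4.1, the entry $j_{i_t}$ occurs in a relation of length $O(H^{1/t})$ with the earlier entries. By (\ref{one}) there are $O(N^\eps\min(N,H^{1/(5t)}))$ choices for it. This bound decreases with $t$, and
$$\sum_{t=1}^z\min\Big(1,\frac\sigma{5t}\Big)\le\int_0^\sigma\min\Big(1,\frac\sigma{5t}\Big)dt=\frac{1+\log5}5\,\sigma .$$
So these steps together contribute a factor $O(N^\eps H^{(1+\log5)/5})$.

\medskip
The lemma follows, because $(3+\log5)/5<0.922<13/14$.\qed

\subsection{Lattices of small covolume}

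\begin{lem}\label{tiny}
$T(g,H)\ll N^{K-g-1/2+\eps}H^{2^K}$.
\end{lem}

\noindent{\bf Proof}: A primitive lattice is determined by the exterior product of a basis, which is an integer vector of length $\det\Lambda$. So there are $O(H^{2^K})$ possible lattices $\Lambda$. Fix one of them, together with its sets $I_t$. Let $P$ be one of the $P_\nu$ of degree $d$.

Take a non-zero $\ell\in\Lambda\cap\Z^{I_1}$, and let $q\ge2$ be the size of its support. We claim that $\sum\ell_iP(j_i)=0$ has $O(N^{q-3/2+\eps})$ solutions in distinct integers $j_i\in[1,N]$ indexed by this support, uniformly in $\ell$.

If $q=2$, the two coordinates of $\ell$ are opposite. The equation reads $P(j)=P(j')$, and it has $O(1)$ solutions in distinct positive integers. For $q\ge3$ put $\Phi(\theta)=\sum_{j\le N}e(\theta P(j))$. Since $d\ge2$, Hua's inequality gives $\int_0^1|\Phi|^4\ll N^{2+\eps}$. (Indeed $j-j'$ divides $P(j)-P(j')$, so each non-zero value of this difference is taken $O(N^\eps)$ times.) By H\"older's inequality, the number of solutions is at most
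$$\int_0^1\prod_i|\Phi(\ell_i\theta)|\,d\theta\le\int_0^1|\Phi|^q\le N^{q-3}\Big(\int_0^1|\Phi|^4\Big)^{3/4}\ll N^{q-3/2+\eps}.$$
This proves the claim.

Hence the $K-g+1$ entries indexed by $I_1$ can be chosen in $O(N^{K-g-1/2+\eps})$ ways. For $t\ge2$, a vector of $\Lambda\cap\Z^{I_t}$ with non-zero coordinate $i_t$ determines $P(j_{i_t})$ from the earlier entries. This leaves at most $d$ choices for $j_{i_t}$.\qed

\subsection{Completion of the proof}

By (\ref{weight}),
$$Z_K(N,L)\ll\sum_{g=1}^{K-1}\sum_H\frac{L^g}H\,T(g,H),$$
where $H$ runs over $O(\log N)$ powers of $2$. Put $\eta=2^{-K-2}$ and let $\delta\le\eta/(30K)$. By Lemma \ref{large}, the terms with $H\ge N^\eta$ contribute $O(N^{K+K\delta-\eta/14+\eps})$. By Lemma \ref{tiny}, the others contribute $O(N^{K+K\delta-1/4+\eps})$. Both bounds are $O(N^{K-\delta})$ if $\eps$ is small. This proves Theorem C.\qed

\medskip\noindent{\bf Remark}~ For small $K$ it is better to use the relation of length $O(H^{1/t})$ at every step. It involves at most $q_t=K-g+t$ entries, so Proposition \ref{high} gives
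$$T(g,H)\ll N^{K-g+\eps}H^{\kappa/d},\qquad\kappa=\sum_{t=1}^g\frac{q_t(q_t-1)}t .$$
For $K=6$ and $g=1,\dots,5$ the values of $\kappa$ are $30,\ 35,\ 32,\ 157/6,\ 20$, and they are smaller when $K<6$. So the conclusion of Theorem C holds for $K\le6$ when $d\ge36$. By \S5, so does that of Theorem A for $k=3$.

\section{Mean square Poisson statistics: Proof of Theorems A and B (a)}

Assume that $d\ge20k^2$ or $n(n+1)\ge20k$. Then Theorem C applies to every $K\le2k$. Fix $\delta\le1/(k+1)$ small enough for all these $K$, and put $L=N^{1+\delta}$.

\subsection{The variance}

\begin{theo}\label{variance}
For $f\in C_c^\infty(\R^{k-1})$ we have, uniformly in $(c_j)$,
$$\int_{[0,1]^n}\Big|\rho^{(N)}_{k,\alpha}(f)-\int f\Big|^2d\alpha\ll N^{-\delta}.$$
\end{theo}

\noindent{\bf Proof}: Since $\hat f$ decays rapidly, the terms of (\ref{fourier}) with $|\ell|>L/2$ contribute $O(1/N)$, uniformly in $\alpha$ and $(c_j)$. Remove these and the terms with $\ell=0$. Square what is left, integrate in $\alpha$, and take absolute values, so that the $c_j$ disappear. The result is $O(N^{-2k}Y)$, where $Y$ is the number of solutions of
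$$\sum_{i=1}^k\ell_i\gamma(j_i)=\sum_{i=1}^k\ell'_i\gamma(j'_i),\qquad\sum_i\ell_i=\sum_i\ell'_i=0,\qquad0<|\ell|,|\ell'|\le L/2,$$
in which each of $\bj$ and $\bj'$ has distinct entries.

Suppose that $\bj$ and $\bj'$ have $s$ entries in common, and fix their positions. Moving all terms to one side and collecting them gives a vector $m$ of length at most $L$, indexed by the $2k-s$ distinct entries. Either $m=0$ or $m$ is a relation.

If $s=0$, then $m=(\ell,-\ell')\ne0$. The number of solutions is at most $Z_{2k}(N,L)\ll N^{2k-\delta}$.

Now let $s\ge1$. The entries and the vector $m$ can be chosen in at most $N^{2k-s}+Z_{2k-s}(N,L)\ll N^{2k-s}$ ways. The vector $m$ determines $\ell$ and $\ell'$ outside the common entries. The remaining $s$ coordinates of $\ell$ have a prescribed sum, and they determine those of $\ell'$. So the number of solutions is
$$\ll N^{2k-s}L^{s-1}\le N^{2k-1+k\delta}\le N^{2k-\delta}.$$
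Hence $Y\ll N^{2k-\delta}$.\qed

\subsection{The full sequence of Planck constants}

Let $N_m=\lfloor m^{2/\delta}\rfloor$. The bounds of Theorem \ref{variance} are summable along $N_m$. So for each $f\in C_c^\infty$ we have $\rho^{(N_m)}_{k,\alpha}(f)\to\int f$ for almost all $\alpha$. Choose a countable family of test functions which approximate the indicator functions of boxes from above and below. We obtain a set of full measure on which $\rho^{(N_m)}_{k,\alpha}(\Omega)\to{\rm vol}\,\Omega$ for every bounded box $\Omega\subset\R^{k-1}$.

Let $\Omega^-$ be a closed box in the interior of $\Omega$, and let $\Omega^+$ be an open box containing the closure of $\Omega$. Since $N_{m+1}/N_m\to1$, for large $m$ and $N_m\le N\le N_{m+1}$ we have
$$\Omega^-/N_m\subset\Omega/N\subset\Omega^+/N_{m+1}.$$
The eigenphases (\ref{phases}) do not depend on $N$. Therefore
$$N_m\,\rho^{(N_m)}_{k,\alpha}(\Omega^-)\le N\rho^{(N)}_{k,\alpha}(\Omega)\le N_{m+1}\,\rho^{(N_{m+1})}_{k,\alpha}(\Omega^+).$$
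Let $m\to\infty$, and then let $\Omega^\pm$ tend to $\Omega$. This gives $\rho^{(N)}_{k,\alpha}(\Omega)\to{\rm vol}\,\Omega$ along all $N$, and hence convergence for all $f\in C_c(\R^{k-1})$. Theorems A and B (a) are proved.\qed

\subsection{Level spacings: Proof of the Corollary}

The hypothesis for $k$ implies the hypothesis for each smaller order. So we may fix $\alpha$ for which the correlations of orders $2,\dots,k$ all converge to the Poisson limit. Let $X_j$ be the number of $j'\le N$ with $\theta_{j'}-\theta_j\in(0,s/N]+\Z$. By the case of order $2$, only $o(N)$ eigenphases are multiple. Hence
$$\Pi^{(N)}_\alpha(s)=\frac1N\#\{j\le N:X_j\ge1\}+o(1).$$
For $1\le i\le k-1$ and $N>s$,
$$\frac1N\sum_{j\le N}\binom{X_j}i=\frac1{i!}\,\rho^{(N)}_{i+1,\alpha}\big((0,s]^i\big)\longrightarrow\frac{s^i}{i!}.$$
By the Bonferroni inequalities, every limit point of $\Pi^{(N)}_\alpha(s)$ lies between the partial sums of orders $k-2$ and $k-1$ of $\sum_{i\ge1}(-1)^{i+1}s^i/i!$. So does $1-e^{-s}$. This gives the bound $s^{k-1}/(k-1)!$.

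For $s\le s_0=(k-1)/4$, this bound is at most $(e/4)^{k-1}\le e^{-s_0}$. For $s>s_0$, monotonicity in $s$ shows that $1-e^{-s}$ and all the limit points lie in $[1-2e^{-s_0},1]$.\qed

\section{Appendix: The obstruction at high order}

\subsection{Proof of Theorem B (b)}

Let $c_j=0$ and $\Sigma=\sum_\nu(\deg P_\nu+1)$. Suppose that $0\le\alpha_\nu\le aN^{-\deg P_\nu-1}$ for all $\nu$, where $a>0$ is a small constant. Then all $N$ eigenphases lie within $1/(2N)$ of $0$. If $f\ge0$ and $f\ge1$ on $[-1,1]^{k-1}$, it follows that $\rho^{(N)}_{k,\alpha}(f)\gg N^{k-1}$. These $\alpha$ have measure $\gg N^{-\Sigma}$, so
$$\int_{[0,1]^n}\Big|\rho^{(N)}_{k,\alpha}(f)-\int f\Big|^2d\alpha\gg N^{2k-2-\Sigma}.$$
This does not tend to zero when $2k-2\ge\Sigma$. For $P_\nu=x^\nu$ we have $\Sigma=n(n+3)/2$, and so $k_*\le(\Sigma+1)/2=(n+1)(n+2)/4$. The lower bound for $k_*$ is Theorem B (a).\qed

\subsection{The range of Theorem C}

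For any $\bj$, the sums $\sum_i\ell_i\gamma(j_i)$ with integers $0\le\ell_i\le N/K$ take $O(N^{\Sigma+1})$ values. If $K>\Sigma+1$, two of these sums coincide. Then every tuple has a relation of length at most $N$, and $Z_K(N,N)\gg N^K$. For $P_\nu=x^\nu$ this happens when $K>(n+1)(n+2)/2$. So the range $K\le n(n+1)/10$ in Theorem C is also of the right order.

The set of parameters used in \S6.1 shrinks as $N\to\infty$, and it is no obstacle to convergence almost everywhere. The Berry--Tabor conjecture predicts that such convergence continues beyond $k_*$. This remains open.

\end{document}
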